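\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Chow}{Chow}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
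\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Kov\'acs' conjecture for strictly nef sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Positivity of the tangent bundle, strictly nef sheaves, quadrics, rational curves, hyperbolicity}

\begin{abstract}
Suppose that a tensor product of $p$ strictly nef sheaves on a smooth complex projective variety maps nontrivially to the $p$th tensor power of the tangent bundle. We prove that the variety is a bundle of projective spaces, or a flat bundle of quadrics, over a hyperbolic base with ample canonical class. In particular Kov\'acs' conjecture, recently proved by Ghosh, holds for nonzero maps in place of inclusions, and on simply connected varieties it holds for strictly nef bundles in place of ample ones. For rationally connected varieties we show that positivity along rational curves alone suffices.
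\end{abstract}
\maketitle

\section{Introduction}

Many positivity properties of the tangent bundle single out the projective space $\PP^n$ and the smooth quadric $Q_n\subset\PP^{n+1}$. Several of them are special cases of a conjecture of Kov\'acs, proved by Ghosh \cite{Gho26}, about inclusions $\bigwedge^p\cE\subseteq\bigwedge^pT_X$ with $\cE$ an ample vector bundle. We replace the ample bundle by strictly nef sheaves and the inclusion by any nonzero map. Throughout, $X$ is a smooth complex projective variety of dimension $n\geq1$, and $p\geq 1$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $\cE_1,\dots,\cE_p$ be strictly nef coherent sheaves on $X$, and let
$\varphi:\cE_1\otimes\dots\otimes\cE_p\to T_X^{\otimes p}$
be a nonzero morphism. Then there is a smooth morphism $\pi:X\to Y$ onto a smooth projective variety such that:
\begin{enumerate}[leftmargin=*]
\item $\pi$ is a $\PP^d$-bundle with $d\geq1$ or a flat $Q_d$-bundle with $d\geq2$, and $\varphi$ takes values in $T_{X/Y}^{\otimes p}$.
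\item $Y$ is Kobayashi hyperbolic, $K_Y$ is ample, and every subvariety of $Y$ is of general type.
\item If some $\cE_i$ is ample, or if $\pi_1(X)$ contains no nonabelian free group, then $Y$ is a point, so that $X\cong\PP^n$ or $X\cong Q_n$.
\end{enumerate}
\end{theorem}

A bundle is \emph{flat} if it comes from a representation of the fundamental group of the base in the automorphism group of the fibre. For exterior powers we can say more.

\begin{theorem}\label{thm:wedge}
Let $\cE$ be a strictly nef vector bundle of rank $r$ on $X$, and let $\varphi:\bigwedge^p\cE\to\bigwedge^pT_X$ be nonzero. Then the conclusions of Theorem~\ref{thm:main} hold, and the fibre can be $Q_d$, $d\geq 2$, only if $p=d$. If $\varphi$ is injective and $G$ is a general fibre, then one of the following holds:
\begin{enumerate}[leftmargin=*]
\item $\cE|_G\cong\cO_G(1)^{\oplus r}$ with $p\leq r\leq d$.
\item $G\cong\PP^d$ and $\cE|_G\cong T_{\PP^d}$.
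\item $G\cong\PP^d$, $p=d$ and $\cE|_G\cong\cO(2)\oplus\cO(1)^{\oplus(d-1)}$.
\end{enumerate}
\end{theorem}

The case where $\cE$ is ample and $\varphi$ is injective is \cite[Theorem~1.1]{Gho26}. Bases of positive dimension occur with both kinds of fibre; see Remark~\ref{rem:examples}.

Strict nefness is not preserved by tensor operations, so we work with a weaker notion that is. Let $\cF$ be a coherent sheaf. Consider the nonconstant morphisms $f:C\to X$ from smooth projective curves, and the nonzero maps $f^*\cF\to N$ to line bundles on $C$. Recall that $\cF$ is \emph{nef} (resp.\ \emph{strictly nef}) if $\deg N\geq0$ (resp.\ $\deg N>0$) in all cases. We call $\cF$ \emph{$p$-positive} if $\deg N\geq p$ whenever $C=\PP^1$. Every quotient of a tensor product of $p$ strictly nef sheaves is nef and $p$-positive. On a rationally connected variety the second property is enough.

\begin{theorem}\label{thm:rc}
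Assume that $T_X^{\otimes p}$ contains a nonzero $p$-positive subsheaf. If $X$ is rationally connected, then $X\cong\PP^n$ or $X\cong Q_n$. More generally, if $X$ is uniruled, the general fibre of its maximal rationally connected fibration is a projective space or a quadric.
\end{theorem}

If the subsheaf is also nef, there is a complete classification. It involves two kinds of morphisms $\pi:X\to Y$.
\begin{itemize}[leftmargin=2.5em]
\item[(P)] $\pi$ is a $\PP^d$-bundle, $d\geq1$, containing a bundle $P\to Y$ of nonempty linear subspaces such that, writing \'etale locally $X=\PP(\cV)$ and $P=\PP(\cQ)$, the globally defined bundle $\cV\otimes\cQ^*$ is nef. We allow $P=X$.
\item[(Q)] $\pi$ is a flat $Q_d$-bundle, $d\geq2$, and $-K_{X/Y}$ is nef.
\end{itemize}

\begin{theorem}\label{thm:nef}
If $X$ contains a rational curve, the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item For some $p\geq1$, the bundle $T_X^{\otimes p}$ contains a nonzero nef $p$-positive subsheaf.
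\item $X$ is of type \textup{(P)} or \textup{(Q)} over a smooth projective variety $Y$ without rational curves.
\end{enumerate}
For any $X$, if $T_X^{\otimes p}$ contains a nonzero ample $p$-positive subsheaf, then $X\cong\PP^n$ or $X\cong Q_n$.
\end{theorem}

\subsection{Existing results and background}

An ample subsheaf of $T_X$ forces $X\cong\PP^n$. This is due, in increasing generality, to Mori \cite{Mor79} and Wahl \cite{Wah83}, Andreatta--Wi\'sniewski \cite{AW01}, and J.~Liu \cite{Liu19}. Quadrics appear with higher powers.

\begin{theorem}[{\cite[Theorem~1.1]{ADK08}}]\label{thm:ADK}
If $L$ is an ample line bundle and $H^0(X,\bigwedge^pT_X\otimes L^{-p})\neq0$, then either $X\cong\PP^n$, or $p=n$ and $X\cong Q_n$.
\end{theorem}

Druel and Paris \cite{DP13} showed that $X$ is $\PP^n$ or $Q_n$ if $\det\cE\subseteq T_X^{\otimes r}$ for an ample bundle $\cE$ of rank $r$. After partial results of Ross \cite{Ros10} and Y.~Liu \cite{Liu23}, Ghosh deduced Kov\'acs' conjecture from their theorem by taking determinants. Ghosh and Kov\'acs \cite[Theorem~1.1]{GK26} then treated injections $\mathbf S_\lambda\cE\hookrightarrow\mathbf S_\lambda\cD$, where $\mathbf S_\lambda$ is a Schur functor, $\cE$ is an ample bundle, and $\cD$ is an extension of a unipotent bundle by $T_X$. Any nonzero map of this form induces a nonzero map $\mathbf S_\lambda\cE\to T_X^{\otimes i}$ with $1\leq i\leq|\lambda|$. So Theorem~\ref{thm:nef} identifies $X$ in their setting without injectivity.

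For strictly nef bundles, Li, Ou and Yang \cite{LiOY19} treated the cases where $T_X$ or $\bigwedge^2T_X$ is itself strictly nef. The closest result to ours concerns $p=1$.

\begin{theorem}[Liu--Ou--Yang {\cite[Theorem~1.3]{LOY20}}]
If $T_X$ contains a nonzero locally free strictly nef subsheaf, then $X$ is a $\PP^d$-bundle over a hyperbolic projective manifold.
\end{theorem}

We do not use the main theorems of \cite{DP13,Gho26,GK26,LOY20}, although we borrow ideas from these papers, as indicated below. We do use the following result, which corresponds to the subsheaf $\det T_X\subseteq T_X^{\otimes n}$.

\begin{theorem}[Dedieu--H\"oring \cite{DH17}]\label{thm:DH}
If $X$ is Fano and $-K_X\cdot R\geq n$ for every rational curve $R\subseteq X$, then $X\cong\PP^n$ or $X\cong Q_n$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:rc}}

\subsection{Setting and first reductions}

Projective bundles parametrize quotients, and a $\PP^d$-bundle is only required to be \'etale locally trivial. An open set is \emph{big} if its complement has codimension at least two. In the proofs, \emph{general} means outside a countable union of proper closed subsets.

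We follow \cite{Kol96} and \cite[\S2]{ADK08} for rational curves. Every rational curve through a general point is free, and a general free curve lies in any given big open set. If $H_1,\dots,H_k$ are unsplit covering families, their rationally connected quotient is represented by a flat projective morphism $X^\circ\to Y^\circ$ with integral fibres, where $X^\circ$ is big and $Y^\circ$ is smooth \cite[Lemma~2.2]{ADK08}. If $Y^\circ$ is a point, any two points of $X$ are joined by a chain of members of the $H_i$, and their classes span $N_1(X)$ \cite[IV.3.13.3]{Kol96}.

As in \cite{Gho26}, we first take determinants. Let $\cF_0\subseteq T_X^{\otimes p_0}$ be $p_0$-positive of rank $s\geq1$. Put $p=p_0s$ and $M=\det\cF_0$, and let $\cF$ be the image of $\cF_0^{\otimes s}\to M$. Antisymmetrization embeds $M$ in $T_X^{\otimes p}$. So we assume from now on that
\begin{equation}\label{eq:setting}
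\cF=\cI\otimes M\subseteq M\subseteq T_X^{\otimes p},\qquad \cF\text{ is $p$-positive},
\end{equation}
where $M$ is a line bundle and $B:=V(\cI)$ has codimension at least two. If $\cF_0$ is nef or ample, so is $\cF$. For a rational curve $R\not\subseteq B$ we have
\begin{equation}\label{eq:degree}
M\cdot R\geq p,\quad\text{with strict inequality if }R\cap B\neq\emptyset.
\end{equation}
The next lemma also accounts for curves inside $B$.

\begin{lemma}\label{lem:count}
Consider an irreducible family of nonconstant maps $f:\PP^1\to X$ whose general member does not map into $B$. If $\sum m_iR_i$ is a limit in $\Chow(X)$ of the cycles $f_*[\PP^1]$, then $\deg f^*M\geq p\sum m_i$. In particular, a covering family of $M$-degree less than $2p$ is unsplit.
\end{lemma}

\begin{proof}
Choose a smooth projective surface $S$ fibred over a curve $T$, and a morphism $g:S\to X$, such that the general fibre is a member of the family not mapping into $B$, and some fibre $\sum n_jC_j$ pushes forward to $\sum m_iR_i$. Let $e_j$ be the degree of $C_j$ over its image, with $e_j=0$ if $C_j$ is contracted. By Zariski's lemma there is a $\QQ$-divisor $N$ with $N\cdot C_j=pe_j$ for all $j$. The $\QQ$-twisted sheaf $g^*\cF\langle-N\rangle$ is nef on each $C_j$. By \cite[Proposition~1.4.14]{Laz04}, applied to $\PP(g^*\cF)\to T$, it is nef on a general fibre. Hence $\deg f^*M\geq p\sum n_je_j=p\sum m_i$.
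\end{proof}

By a \emph{fibration} we mean an almost holomorphic map $\pi:X\dashrightarrow Y$ onto a smooth variety whose general fibre $G$ is rationally connected of dimension $d\geq1$. Let $\cG\subseteq T_X$ be the saturated subsheaf tangent to the fibres. Filtering $T_X^{\otimes p}$ by the number of factors in $\cG$, we obtain a nonzero map
\begin{equation}\label{eq:graded}
M\longrightarrow\cG^{\otimes i}\otimes\pi^*T_Y^{\otimes j},\qquad i+j=p,
\end{equation}
defined wherever $\pi$ is a smooth morphism. Here $j=0$ exactly when $M\subseteq\cG^{\otimes p}$ generically.

It follows that $M|_G\subseteq T_G^{\otimes i}$, and $i\geq1$ by \eqref{eq:degree}. So $G$ satisfies \eqref{eq:setting} with $i$ in place of $p$, and the second assertion of Theorem~\ref{thm:rc} follows from the first. If $G\cong\PP^d$ and $M|_G\cong\cO(k)$, then \eqref{eq:degree} and the semistability of $T_{\PP^d}^{\otimes i}$ give
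\begin{equation}\label{eq:j}
p\leq k\leq\frac{i(d+1)}d,\qquad\text{and hence}\qquad j\leq\frac p{d+1}.
\end{equation}

\begin{lemma}\label{lem:quadric}
Suppose that a fibration has general fibre $G\cong Q_d$ with $d\geq2$. Then $j=0$, $M|_G\cong\cO_G(p)$ is a subbundle of $T_G^{\otimes p}$, and
\[
\det\cG\sim_\QQ\tfrac dpM+D,
\]
where $D$ is an effective $\QQ$-divisor disjoint from $G$. The fibration is represented by a flat projective morphism $X^\circ\to Y^\circ$ with integral fibres, where $Y^\circ$ is smooth and $X^\circ$ is big and disjoint from $B$. On $X^\circ$ we have $\det\cG=-K_{X^\circ/Y^\circ}$.
\end{lemma}

\begin{proof}
On a general conic $C\subset G$ we have $T_G|_C\cong\cO_{\PP^1}(2)^{\oplus d}$, so $M\cdot C\leq2i$. On the other hand $M$ has degree at least $p$ on every family of lines. Thus $i=p$ and $M|_G\cong\cO_G(p)$.

The bundle $T_G(-1)^{\otimes p}$ is trivial on smooth conics, so its sections are determined by their values at one point $x$. The unipotent radical of the stabilizer of $x$ in $\mathrm{SO}_{d+2}$ acts trivially on the fibre at $x$, and its conjugates generate $\mathrm{SO}_{d+2}$. Hence every section is invariant; compare \cite[\S2.1]{DP13}. The section defined by $M$ therefore vanishes nowhere, and its value at $x$ is a tensor fixed by $\mathrm{SO}_d$.

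Since $\mathrm{SO}_d$ has finite index in its normalizer in $\mathrm{SL}_d$, the $\mathrm{SL}_d$-orbit of this tensor is closed \cite{Lun75}. So some homogeneous $\mathrm{SL}_d$-invariant polynomial of degree $h>0$ does not vanish on it. This polynomial defines a nonzero map $M^{h}\to(\det\cG)^{hp/d}$ on a big open set, hence on $X$. This gives $D$, which misses $G$ because $D|_G\equiv0$.

The lines on $G$ belong to one or two covering families. These are unsplit by Lemma~\ref{lem:count}, and our fibration is their quotient. By \eqref{eq:degree}, $B$ is a union of equivalence classes, so we may remove it from $X^\circ$. The last assertion holds because $X^\circ\to Y^\circ$ is smooth in codimension one.
\end{proof}

The next observation comes from \cite{DP13}.

\begin{lemma}\label{lem:split}
Let $H$ be a minimal covering family that is not unsplit. Then its general members $\ell$ are the general fibres of a fibration with $j=0$, and $M\cdot\ell=2p$.
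\end{lemma}

\begin{proof}
A general member $f$ satisfies $f^*T_X\cong\cO(2)\oplus\cO(1)^{\oplus a}\oplus\cO^{\oplus(n-a-1)}$ \cite[IV.2.9]{Kol96}. By Lemma~\ref{lem:count}, $\deg f^*M\geq2p$. Hence $f^*M$ is the subbundle $T_{\PP^1}^{\otimes p}$ of $f^*T_X^{\otimes p}$. Thus $M\subseteq\cG^{\otimes p}$ for a saturated line bundle $\cG\subseteq T_X$ to which $f$ is tangent. General members avoid the singularities of the foliation $\cG$. They are therefore smooth, pairwise disjoint compact leaves.
\end{proof}

\begin{remark}\label{rem:lift}
In this situation $\cF\to\cG^{\otimes p}$ is an isomorphism along $\ell$. Let $C$ be a smooth projective curve with a rational map to the base whose image contains a general point. Let $S$ be the normalization of the closure in $C\times X$ of the induced family of curves. Local generators of $\cG$ define vector fields tangent to that closure. They lift to $S$ by \cite{Sei66}, and to its minimal resolution by \cite[Proposition~1.2]{BW74}. The lifts are tangent to the fibres over $C$.
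\end{remark}

We also need to know that projective spaces whose lines are unsplit cannot degenerate. For related statements, proved differently, see \cite{HN13,LOY20}.

\begin{lemma}\label{lem:git}
Let $H$ be an unsplit family and let $d\geq1$. Let $\Pi_d$ be the set of morphisms $u:\PP^d\to X$ such that $u_*[l]$ is a member of $H$ for every line $l$. Then $\Pi_d$ is a principal $\mathrm{PGL}_{d+1}$-bundle over a reduced projective scheme $\cY_d$.
\end{lemma}

\begin{proof}
Embed $X$ in $\PP^N$, and let $a$ be the degree of the members of $H$. Consider the projective space of $(N+1)$-tuples of forms of degree $a$ on $\PP^d$. The set $\Pi_d$ is closed in the open set of base point free tuples. Such tuples are $\mathrm{SL}_{d+1}$-semistable, since a suitable resultant does not vanish on them.

Let $u_0$ be a point of the closure of $\Pi_d$ with a base point $x$, and let $l$ be a general line through $x$. Write $u_0=\lim u_t$ with $u_t\in\Pi_d$. Each base point of $u_0|_l$ contributes a nonzero cycle to $\lim(u_t)_*[l]$, and so does the moving part if it is nonconstant. This limit is an integral cycle, so the base divisor on $l$ is $a\cdot x$. Thus all the forms of $u_0$ vanish to order $a$ at $x$. They involve only $d$ variables, so $u_0$ is unstable. Hence $\Pi_d$ is closed in the semistable locus, and it has a projective quotient.

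Stabilizers in $\mathrm{PGL}_{d+1}$ are finite because $u$ is finite. A nontrivial element of finite order acts nontrivially on some invariant line, and $u$ is birational on every line. So stabilizers are trivial and all orbits in $\Pi_d$ are closed. Luna's slice theorem gives the result.
\end{proof}

Thus $\cY_d$ carries a universal $\PP^d$-bundle mapping to $X$. We put $\cY_0=X$.

Suppose that a fibration has general fibre $\PP^d$, and that the lines in it belong to an unsplit family. Choose a smooth projective model $Y$ of the base which maps to $\cY_d$. We obtain
\begin{equation}\label{eq:model}
Y\xleftarrow{\ \pi\ }U\xrightarrow{\ e\ }X,
\end{equation}
where $\pi$ is a $\PP^d$-bundle, and $e$ is birational and finite on every fibre of $\pi$. The exceptional locus of $e$ is a divisor missing the general fibre. It is therefore $\pi^{-1}(\Sigma)$ for a divisor $\Sigma\subset Y$. Put $Y^\circ=Y\setminus\Sigma$. Then $e$ identifies $\pi^{-1}(Y^\circ)$ with a big open subset $X^\circ\subseteq X$. All this remains true after blowing up $Y$.

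\subsection{Characterizing the variety}

\begin{proof}[Proof of Theorem~\ref{thm:rc}]
Let $X$ be rationally connected and satisfy \eqref{eq:setting}. We use induction on $n$ and assume $n\geq2$. The general fibre of any fibration with positive-dimensional base is then a projective space or a quadric.

\smallskip\noindent\emph{Step 1: Every minimal covering family is unsplit.}
Otherwise, apply Remark~\ref{rem:lift} with $C\cong\PP^1$ a general very free curve of $X$, and let $S'$ be the minimal resolution of $S$. The surface $S'$ dominates a Hirzebruch surface, so $S'\to C$ has a section $\sigma$ with $\sigma^2\leq0$. This section is not contracted in $X$, since general fibres have disjoint images. The lifted vector fields give a nonzero map from the pullback of $\cF$ to $N_{\sigma/S'}^{\otimes p}$. This contradicts $p$-positivity.

\smallskip\noindent\emph{Step 2: The case $\rho(X)=1$.}
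We begin as in \cite[Theorem~6.3]{ADK08}. The variety $X$ is Fano. Let $H$ be a minimal covering family, with general member $f:\PP^1\to\ell$. Its quotient is a point. Let $\cD\subseteq T_X$ be the maximal destabilizing subsheaf, of rank $r$. Measuring slopes on $\ell$, we have
\[
p\,\mu(\cD)=\mu_{\max}(T_X^{\otimes p})\geq M\cdot\ell\geq p.
\]
If $f^*\cD$ is ample, the quotient by $H$ is a projective space bundle \cite[Proposition~2.7]{ADK08}, so $X\cong\PP^n$. Otherwise the splitting type of $f^*T_X$ forces $f^*\cD\cong\cO(2)\oplus\cO(1)^{\oplus(r-2)}\oplus\cO$, and $M\cdot\ell=p$.

In this case the members of $H$ are tangent to $\cD$. The positive part of $f^*T_X$ is the tangent space to the cone of their tangent vectors, so it lies in $f^*\cD$. Hence $\deg f^*T_X=\deg f^*\cD$, and $\det\cD\cong\omega_X^{-1}$. Therefore $H^0(X,\Omega_X^{n-r})\neq0$, so $r=n$ and $-K_X\equiv\frac npM$. By \eqref{eq:degree}, each member of $H$ is contained in $B$ or disjoint from it. Hence $B=\emptyset$, and Theorem~\ref{thm:DH} applies.

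From now on $\rho(X)\geq2$, so the quotient by any unsplit covering family has positive-dimensional base.

\smallskip\noindent\emph{Step 3: No fibration with positive-dimensional base has general fibre $Q_d$, $d\geq2$.}
Otherwise take $X^\circ\to Y^\circ$ as in Lemma~\ref{lem:quadric}. A general very free curve of $X$ lies in the smooth locus of this morphism, so it projects to a very free curve $\PP^1\to Y^\circ$. For a general deformation of the latter, $W=\PP^1\times_{Y^\circ}X^\circ$ is smooth, by generic smoothness. By Tsen's theorem, $W\to\PP^1$ has sections.

Let $\sigma$ be a section of least degree with respect to an ample divisor on $W$. It misses $B$ and is not contained in $D$, so
\[
\deg N_{\sigma/W}=\bigl(\tfrac dpM+D\bigr)\cdot\sigma\geq d>0.
\]
Thus $\sigma$ deforms with a point fixed. Bend-and-break yields a section of smaller degree, a contradiction.

\smallskip\noindent\emph{Step 4: The quotient by an unsplit covering family $H$.}
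By Step~3 its general fibre is $\PP^d$. The members $\ell$ of $H$ in it are lines, since rational curves of higher degree break. We use \eqref{eq:model}. As in Step~3, there is a nonempty irreducible open set $\cM\subset\Hom(\PP^1,Y^\circ)$ of very free curves. After shrinking $\cM$, the largest degree $t\geq2$ of a summand of $\beta^*T_Y$ is independent of $\beta\in\cM$, and
\[
\beta^*U\cong\PP\bigl(\cO(a_0)\oplus\dots\oplus\cO(a_d)\bigr),\qquad 0=a_0\leq\dots\leq a_d=:a,
\]
with fixed $a_0,\dots,a_d$. The sections $\sigma$ given by quotients of degree $a$ form, as $\beta$ varies, an irreducible family dominating $X$. For a general one, $\sigma^*T_{U/Y}\cong\bigoplus_{\nu<d}\cO(a-a_\nu)$. So \eqref{eq:graded} gives
\begin{equation}\label{eq:upper}
M\cdot\sigma\leq ia+jt.
\end{equation}
Call a section $\sigma_0$ \emph{minimal} if it is given by a quotient of degree $0$. For every minimal $\sigma_0$, the sections $\sigma$ specialize to the sum of $\sigma_0$ and $a$ lines. If $a>0$, this happens inside a subbundle $\PP(\cO\oplus\cO(a))$.

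Put $m=\lfloor(t+1)/2\rfloor$. We break minimal sections into $m$ pieces, using the device of colliding points from \cite{JLR25}. Fix distinct points $z_1,\dots,z_m\in\PP^1$ and a general $\beta\in\cM$, and set $y_\nu=\beta(z_\nu)$. By generic smoothness, the maps $\beta'\in\cM$ with $\beta'(z_\nu)=y_\nu$ for all $\nu$ form, near $\beta$, a family of dimension
\[
h^0(\beta^*T_Y(-m))\geq t-m+1\geq m.
\]
Let $D_1,\dots,D_m$ be general hyperplane sections of $Y$, so that $y_\nu\notin D_\nu$. For general $(z'_1,\dots,z'_m)$, some member $\beta'$ of this family satisfies $\beta'(z'_\nu)\in D_\nu$ for all $\nu$. Indeed, these conditions can be imposed one at a time, because evaluation at a general point is nonconstant on any positive-dimensional family of maps.

Choose such data over a punctured smooth curve $T\setminus\{0\}$, so that $z'_\nu\to z_\nu$ at $0$. After a finite base change, lift the maps $\beta'$ to minimal sections, and resolve the resulting map $\PP^1\times T\dashrightarrow U$. The fibre of the resolution over $(z_\nu,0)$ is connected. Its image in $Y$ contains $y_\nu$ and meets $D_\nu$. So it has a component whose image in $Y$ is a curve through $y_\nu$. The image $R_\nu$ of this component in $X$ is a rational curve that meets the fibre over $y_\nu$ and is not contained in it. The limit of our minimal sections is a cycle $\Gamma\geq R_1+\dots+R_m$.

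The sum of $\Gamma$ and $a$ members of $H$ is a limit of the sections $\sigma$. Lemma~\ref{lem:count} and \eqref{eq:upper} now give $p(m+a)\leq ia+jt$. By \eqref{eq:j},
\[
pm+ja\leq jt\leq\frac{2pm}{d+1}.
\]
This forces $d=1$ and equality throughout. Using \eqref{eq:j} once more, we get
\begin{equation}\label{eq:equality}
d=1,\qquad a=0,\qquad i=j=\tfrac p2,\qquad M\cdot\ell=p,\qquad M\cdot\sigma=pm=\tfrac{pt}2.
\end{equation}

\smallskip\noindent\emph{Step 5: $X\cong Q_2$.}
By \eqref{eq:equality} and Lemma~\ref{lem:count}, $\Gamma=R_1+\dots+R_m$. Since $d=1$, general fibres miss $B$. Hence no $R_\nu$ lies in $B$, and $M\cdot R_\nu=p$ for all $\nu$. Since $a=0$, we may choose all the minimal sections above to pass through one general point of the fibre over $y_1$. Then some $R_\nu$ contains this point and is free. Its deformations form a covering family $H'$ that is not contracted by $\pi$. This family is unsplit by Lemma~\ref{lem:count}.

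Step~4 also applies to $H'$. So both $H$ and $H'$ have anticanonical degree $2$ and $M$-degree $p$. The general fibre of the quotient by $(H,H')$ has dimension at least two and contains a curve of anticanonical degree $2$. If the base had positive dimension, this fibre would be $Q_2$ by induction, contrary to Step~3. So $H$ and $H'$ span $N_1(X)$, and $-K_X\equiv\frac2pM$. By \eqref{eq:equality},
\[
\deg\beta^*T_Y=-K_X\cdot\sigma=t.
\]
As $\beta^*T_Y$ is ample and has a summand $\cO(t)$, we get $\dim Y=1$. Thus $Y^\circ=Y\cong\PP^1$. Applying \eqref{eq:equality} with $\beta$ an isomorphism gives $X\cong\PP^1\times\PP^1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nef}}

We use the following known results. A vector bundle is \emph{numerically flat} if it is nef and $c_1\equiv0$. A sheaf is \emph{almost nef} if it is nef on every curve not contained in some fixed countable union of proper subvarieties. A reflexive sheaf $\cW$ is \emph{pseudo-effective} if, for $A$ ample and every $a\geq1$, some $(\Sym^{ab}\cW)^{**}\otimes A^b$ with $b\geq1$ is generically globally generated.

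\begin{theorem}\label{thm:known}
Let $Z$ be a smooth projective variety with an ample divisor $A$.
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item \textup{(\cite[Theorem~1.8]{HP19}, \cite[Theorem~1.2]{HIM22}; see also \cite[\S4]{LOY20})} A reflexive sheaf on $Z$ that is almost nef or pseudo-effective, and has $A$-degree at most $0$, is a numerically flat vector bundle.
\item \textup{(\cite[\S3]{Sim92})} Numerically flat bundles on $Z$ carry canonical flat connections, compatible with morphisms and tensor products.
\item \textup{(\cite{BDPP13}, \cite[Theorem~1.2]{CP19})} If $Z$ is not uniruled, then $-\det\cR$ is pseudo-effective for every nonzero subsheaf $\cR\subseteq T_Z^{\otimes j}$.
\item \textup{(\cite[Theorem~5.1]{AD13})} If $Z\to C$ is a surjection onto a smooth curve, then $-K_{Z/C}$ is not nef and big.
\end{enumerate}
\end{theorem}

Fix a very ample divisor $A$ on $X$. We will also use the following consequence of Kodaira's lemma: if $e:U\to X$ is a birational morphism from a smooth projective variety, and $N$ is nef on $U$ with $N\cdot(e^*A)^{n-1}\leq0$, then $N\equiv0$. Indeed, writing $e^*A$ as an ample $\QQ$-divisor $A'$ plus an effective one, we find $N\cdot A'^{\,n-1}\leq N\cdot(e^*A)^{n-1}$.

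The main work of this section is the following statement.

\begin{proposition}\label{prop:structure}
Assume \eqref{eq:setting}, with $\cF$ nef. Then there are a smooth morphism $\pi:X\to Y$ onto a smooth projective variety without rational curves, and a subvariety $P\subseteq X$ that is a flat bundle over $Y$, with the following properties. Either $(\pi,P)$ is of type \textup{(P)}, or else $P=X$, $B=\emptyset$, and $\pi$ is an isomorphism or of type \textup{(Q)}. Moreover:
\begin{enumerate}[leftmargin=*,label=\textup{(\alph*)}]
\item $M|_P\equiv-cK_{P/Y}$ for some $c>0$.
\item $B$ contains no fibre of $P\to Y$.
\item If $M\not\subseteq T_{X/Y}^{\otimes p}$, then some positive tensor power of $T_Y$ contains a numerically trivial line bundle.
\end{enumerate}
\end{proposition}

Suppose first that $X$ is not uniruled. Then $M\cdot A^{n-1}\leq0$ by Theorem~\ref{thm:known}(c). A complete intersection curve meeting $B$ and not contained in it would have positive $M$-degree. So $B=\emptyset$, $M$ is nef, and $M\equiv0$. By \eqref{eq:degree}, $X$ contains no rational curve, and we take $Y=X$.

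If $X$ is uniruled, consider its maximal rationally connected fibration. The base is not uniruled \cite{GHS03}, and the general fibre $G$ is $\PP^d$ or $Q_d$ by Theorem~\ref{thm:rc}. If the base is a point we take $P=X$. In the next two subsections the base has positive dimension.

\subsection{Characterizing the variety when $G\cong\PP^d$}

\begin{lemma}\label{lem:unsplit}
The minimal covering family of lines in the general fibres is unsplit.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:split} applies. Choose a family $S\to C$, $g:S\to X$, of stable maps of genus zero over a smooth projective curve, containing a general line and a member whose image cycle is not integral. By Lemma~\ref{lem:count}, every image cycle has total multiplicity at most two. By stability, every fibre has at most two components, and none is contracted by $g$. So $S\to C\times X$ is finite, $S$ is the surface of Remark~\ref{rem:lift}, and $-K_{S/C}$ is ample over $C$. The surface $S$ has only Du Val singularities. Also $K_{S/C}^2\leq0$, with equality only if $S\to C$ is smooth.

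The lifted vector fields give $g^*\cG\to\omega_{S/C}^{-1}$. The induced map $g^*\cF\to\omega_{S/C}^{-p}$ is surjective along general fibres. Let $p\Delta$ be its divisor of zeros, which is vertical. Then $N=-K_{S/C}-\Delta$ is nef, since it is the pushforward of a nef $\QQ$-divisor from a blow-up of the surface $S$. Hence
\[
0\leq N^2\leq-N\cdot K_{S/C}=K_{S/C}^2+\Delta\cdot K_{S/C}.
\]
Both terms on the right are at most $0$. So $S\to C$ is smooth, $\Delta=0$, and $g^*\cG\to T_{S/C}$ is an isomorphism.

The special member is now a double cover of its image. Let $z\in\PP^1$ be a ramification point, let $x=g(z)$, and let $v$ generate $\cG$ near $x$. Since $dg$ kills the lift of $v$ at $z$, we have $v(x)=0$. Thus $v$ preserves $\mathfrak m_x$. The nonzero proper ideal $\mathfrak m_x\cO_{\PP^1,z}$ is then preserved by a vector field that does not vanish at $z$, which is impossible.
\end{proof}

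\begin{proof}[Proof of Proposition~\ref{prop:structure} for $G\cong\PP^d$]
By Lemma~\ref{lem:unsplit} we may use the model \eqref{eq:model}. After blowing up $Y$, we have $\cI\cO_U=\cJ(-\pi^*D)$, where $D$ is effective and $V(\cJ)$ contains no fibre of $\pi$. To arrange this, generate $\cI\cO_U$ locally over $Y$ by forms of a fixed large degree, and principalize the ideal of their coefficients. The divisor $D$ is supported in $\Sigma$.

Put $L=e^*M(-\pi^*D)$, and let $k$ be its degree on lines in the fibres. The sheaf $\cJ\otimes L$ is a quotient of $e^*\cF$. So on any such line not contained in $V(\cJ)$, the ideal $\cJ$ vanishes to total order at most $k-p$.

\smallskip\noindent\emph{Step 1: An inequality over curves.}
Let $C\to Y$ be a nonconstant morphism from a smooth projective curve. Write $U_C=\PP(\cV_C)$, where $\cV_C$ is a $\QQ$-twisted bundle normalized by $\mu_{\min}(\cV_C)=0$. Let $\xi$ be the tautological class, which is nef, and let $F$ be the class of a fibre. Put $\delta=\deg\cV_C\geq0$, and write $L|_{U_C}\equiv k\xi+bF$. We claim that
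\begin{equation}\label{eq:curve}
b+(k-p)\delta\geq0,
\end{equation}
and that if equality holds with $k>p$ and $\delta>0$, then $\cJ\cO_{U_C}$ vanishes on a divisor dominating $C$.

If $\delta=0$, then $b=L\cdot\xi^d\geq0$, because $L$ is nonnegative on general complete intersection curves in $U_C$. Suppose $\delta>0$. Let $\cV_C\to\cQ_C$ be the last Harder--Narasimhan quotient, of rank $q$, and let $\cK$ be the kernel. Then $\mu_{\min}(\cK)>0$ and $\deg\cK=\delta$. So $\mu_{\max}(\cK)\leq\delta$, with equality only if $\rank\cK=1$.

Let $m$ be the order of $\cJ\cO_{U_C}$ along $\PP(\cQ_C)$. Using lines that meet $\PP(\cQ_C)$, we see that $m\leq k-p$. Taking leading terms gives a nonzero map on $\PP(\cQ_C)$ from the pullback of $\cF$ to $\pi^*\Sym^m\cK\otimes\cO(-m)\otimes L$. Restrict it to a general complete intersection curve of class proportional to $(\xi+\varepsilon F)^{q-1}$, and let $\varepsilon\to0$. As $\cF$ is nef and $\deg\cQ_C=0$, we obtain $b+m\,\mu_{\max}(\cK)\geq0$. Both claims follow.

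\smallskip\noindent\emph{Step 2: Equality holds for every curve.}
Consider the vector bundle
\[
\cS=\bigl(\pi_*(T_{U/Y}^{\otimes i}\otimes L^{-1})\bigr)^*.
\]
Write locally $U=\PP(\cV)$ and $L=\cO(k)\otimes\pi^*N$. By the Borel--Weil theorem, $\cS$ is the tensor product of $N\otimes(\det\cV)^{k-i}$ with a direct sum of Schur powers $\mathbf S_\nu\cV$, where the $\nu$ are partitions. Its formation commutes with base change. For every $C\to Y$ it follows that
\begin{equation}\label{eq:S}
\mu_{\min}(\cS|_C)\geq b+(k-i)\delta=\bigl(b+(k-p)\delta\bigr)+j\delta\geq0.
\end{equation}
Thus $\cS$ is nef.

The map \eqref{eq:graded} gives a nonzero map $\cS\to T_Y^{\otimes j}$ over $Y^\circ$. After blowing up $Y$ again, its generic image extends to a locally free quotient $\cR$ of $\cS$. Then $\cR$ is nef, and $\cR(-h\Sigma)\subseteq T_Y^{\otimes j}$ for $h\gg0$. Since $\pi^*\Sigma$ is $e$-exceptional, Theorem~\ref{thm:known}(c) gives $\pi^*\det\cR\cdot(e^*A)^{n-1}\leq0$. Hence $\det\cR\equiv0$, and equality holds in \eqref{eq:S}. So for every $C\to Y$,
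\begin{equation}\label{eq:rigid}
b=-(k-p)\delta\qquad\text{and}\qquad j\delta=0.
\end{equation}

\smallskip\noindent\emph{Step 3: A flat subbundle.}
We show that $b=0$ for every $C\to Y$. We also construct a bundle of linear subspaces $P=\PP(\cQ)\subseteq U$ such that, over every $C$, the quotient of $\cV_C$ defining $P_C$ is semistable of slope $0$.

If $j>0$, then always $\delta=b=0$ by \eqref{eq:rigid}, and we take $P=U$.

Suppose $k>p$. On a general fibre $V(\cJ)$ has codimension at least two. So the equality case of \eqref{eq:curve} gives $\delta=0$ for all curves through a general point. Thus $\cV\otimes\cV^*$ is almost nef, and it is numerically flat by Theorem~\ref{thm:known}(a). Again $\delta=b=0$ for all curves, and we take $P=U$.

Finally let $k=p$ and $j=0$, so that $b=0$. Then $\cS$ is canonically a direct summand of $N\otimes\cV^{\otimes p}$, namely the sum of the isotypic components with at most $d$ rows. The surjection $N\otimes\cV^{\otimes p}\to\cR$ defines a nonzero map
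\[
\psi:\cV\longrightarrow N^{-1}\otimes(\cV^*)^{\otimes(p-1)}\otimes\cR,
\]
compatible with twisting $\cV$ by line bundles. Over each $C$, with our normalization, the source has $\mu_{\min}=0$ and the target has $\mu_{\max}\leq0$. So the image over $C$ is a subbundle of the target, and it is semistable of slope $0$. In particular $\psi$ has constant rank along every curve, hence on $Y$. We take for $\cQ$ the image of $\psi$.

In all cases $\cV\otimes\cQ^*$ is nef, and $L|_P\equiv-\frac kqK_{P/Y}$, where now $q=\rank\cQ$.

\smallskip\noindent\emph{Step 4: Descent to $X$.}
By Lemma~\ref{lem:git}, the fibres of $P$ define a morphism $Y\to\cY_{q-1}$. Let $h:Y\to Y_0$ be the connected part of its Stein factorization. It is birational, since the fibres over $Y^\circ$ are disjoint in $X$. The bundle $P$ and its map to $X$ are pulled back from a $\PP^{q-1}$-bundle $P_0\to Y_0$ with a map to $X$.

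If $C\cong\PP^1$ maps to $Y$, then $P_C\cong C\times\PP^{q-1}$, and $L$ has degree $0$ on $C\times\{z\}$. For general $z$ this curve is not contained in $V(\cJ)$. By $p$-positivity, $e$ contracts it. Hence $h$ contracts every rational curve of $Y$. The fibres of $e$ are rationally chain connected, so $h\circ\pi=g\circ e$ for a morphism $g:X\to Y_0$.

The map $P_0\to X$ is a morphism over $Y_0$. So through every point of its image there is a local analytic section of $g$. A holomorphic retract of a manifold is a manifold. Therefore $Y_0$ is smooth, and $g$ is a submersion at these points. A fibre $g^{-1}(y)$ is the union of the $d$-dimensional varieties $e(U_{y'})$ with $h(y')=y$, and all of these contain the image of $(P_0)_y$. So they coincide, and $g^{-1}(y)$ is irreducible, generically reduced and of dimension $d$. In particular $g$ is flat.

Comparing $A$-degrees, we see that the finite map $U_{y'}\to g^{-1}(y)$ is birational, so it is the normalization. Hence $Y\to\cY_d$ factors through $Y_0$. The resulting $\PP^d$-bundle over $Y_0$ maps to $X$ by a finite birational morphism, which must be an isomorphism.

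Thus $g$ is a $\PP^d$-bundle, $U=X\times_{Y_0}Y$, and $(g,P_0)$ is of type (P). Since $Y_0$ is smooth, any rational curve on it would lift to $Y$; so there is none. The algebra $\cQ\otimes\cQ^*$ is numerically flat, and its multiplication is parallel by Theorem~\ref{thm:known}(b). Hence $P_0\to Y_0$ is flat.

The divisor $D$ is $h$-exceptional. For a curve $C$ contracted by $h$ we have $D\cdot C=-b=0$. So $D=0$ by the negativity lemma, and (a) and (b) follow for $g$ and $P_0$. If $j>0$, then $\det\cR$ pushes forward to a numerically trivial line bundle contained in $T_{Y_0}^{\otimes j\rank\cR}$. This is (c).
\end{proof}

\subsection{Characterizing the variety when $G\cong Q_d$}

Here we adapt the method of flat direct images of Cao and H\"oring \cite{CH19}. Compare \cite{Ou21}, where $\det\cG$ is assumed to be nef.

\begin{proof}[Proof of Proposition~\ref{prop:structure} for $G\cong Q_d$, $d\geq2$]
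Take $\pi:X^\circ\to Y^\circ$ and $D$ as in Lemma~\ref{lem:quadric}. Fix $m$ with $mp>d$. Put $\cN=\omega_{X^\circ/Y^\circ}\otimes M^m$ and $\cW=\pi_*\cN$. After removing a subset of codimension at least two from $Y^\circ$, the sheaf $\cW$ is locally free. Let $\cW_X$ be the reflexive extension of $\pi^*\cW$ to $X$.

\smallskip\noindent\emph{Step 1: Degrees.}
Let $C\subset X^\circ$ be a general complete intersection curve for $A$. It lies in the smooth locus of $\pi$, and $W=C\times_{Y^\circ}X^\circ$ is smooth by Bertini's theorem. Let $\pi_C:W\to C$ be the projection, and let $F$ be a fibre. On $W$ the bundle $M$ is nef and $D$ is a nonnegative combination of fibres. So $-K_{W/C}\equiv\frac dpM+D$ is nef. By Theorem~\ref{thm:known}(d), $M^{d+1}=M^d\cdot D=0$ on $W$. Hence $D\cdot C=0$, that is, $D=0$.

For $l\geq1$, every subsheaf of $(\pi_C)_*\cN^l$ has degree at most $0$. Indeed, otherwise there is a semistable subsheaf of slope $\mu>0$. Then $l\cN-\mu F$ is nonnegative on general complete intersection curves of $W$, hence on $M^d$. But $\cN$ is numerically proportional to $M$, so $(l\cN-\mu F)\cdot M^d=-\mu F\cdot M^d<0$. In particular $\deg_A\cW_X\leq0$.

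\smallskip\noindent\emph{Step 2: $\cW_X$ is numerically flat.}
By Theorem~\ref{thm:known}(a) it suffices to prove that $\cW_X$ is pseudo-effective. We use Viehweg's fibre product argument. Choose smooth projective compactifications $\overline X\to\overline Y$ of $X^\circ\to Y^\circ$ such that $\overline X$ maps to $X$ and principalizes $\cI$. Then $M|_{X^\circ}$ extends to a nef line bundle $\overline M$.

Let $\pi_s:X_s\to\overline Y$ be a resolution of the main component of the $s$-fold fibre product. Let $M_s$ be the product of the pullbacks of $\overline M^m$. It is nef and $\pi_s$-big. For $H$ very ample on $\overline Y$, the sheaf
\[
(\pi_s)_*(\omega_{X_s}\otimes M_s)\otimes H^{\dim\overline Y+1}
\]
is globally generated, by Kawamata--Viehweg vanishing and Castelnuovo--Mumford regularity. Over $Y^\circ$ the fibre product is integral and Gorenstein. So the trace maps this sheaf to $\cW^{\otimes s}\otimes\omega_{\overline Y}\otimes H^{\dim\overline Y+1}$, and this map is generically an isomorphism. The twist does not depend on $s$, and $X^\circ$ is big. Hence $\cW_X$ is pseudo-effective.

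\smallskip\noindent\emph{Step 3: Splitting $T_X$.}
Choose $l$ such that $G\subset\PP(H^0(G,\cN))$ is cut out by forms of degree $l$. Pull back the image of $\Sym^l\cW\to\pi_*\cN^l$, and let $\cR$ be its reflexive extension to $X$. It is almost nef, and has degree at most $0$ by Step~1. So it is numerically flat. By Theorem~\ref{thm:known}(b), the kernel of $\Sym^l\cW_X\to\cR$ is parallel. It therefore cuts out a flat $Q_d$-bundle $\cX\subset\PP(\cW_X)$ over $X$. On $\cX$, the bundles $\omega_{\cX/X}^{-(mp-d)}$ and $\cO(d)$ differ by the pullback of a flat line bundle.

The evaluation map $\pi^*\cW\to\cN$ defines a section $\tau$ of $\cX$ over a big open set, with $\tau^*\cO(1)\subseteq\cN$. Since $D=0$,
\[
\deg_A\tau^*T_{\cX/X}\leq\frac d{mp-d}\deg_A\cN=\deg_A\cG.
\]
The flat structure allows us to take the vertical derivative $\theta:T_X\to\tau^*T_{\cX/X}$ of $\tau$. Over $G$, the bundle $\cX$ is $G\times G$ with its trivial connection, and $\tau$ is the diagonal. So $\theta|_\cG$ is generically an isomorphism. By the inequality of degrees, it is an isomorphism on a big open set. By reflexivity, $T_X=\cG\oplus\mathcal H$ on all of $X$, where $\mathcal H$ extends the integrable subsheaf $\ker\theta$.

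A regular foliation with a compact rationally connected leaf is the relative tangent bundle of a smooth morphism \cite[Corollary~2.11]{Hor07}. Hence $\cG=T_{X/Y}$ for a smooth morphism $\pi:X\to Y$ onto a smooth projective variety. The integrable complement $\mathcal H$ makes $\pi$ a flat $Q_d$-bundle. The section $\tau$ is horizontal along $\mathcal H$ and regular on $G$, so it is regular everywhere. Therefore $-K_{X/Y}$ is numerically a positive multiple of $\tau^*\cO(1)$, which is nef. So $\pi$ is of type (Q), and $M\equiv-\frac pdK_{X/Y}$.

By \eqref{eq:degree}, $B$ is a union of fibres. Suppose it contains one. Choose a smooth curve $C\to Y$ through the corresponding point and a general point. Then $(M-F)\cdot M^d\geq0$ on $X_C$, while $M^{d+1}=0$ by Theorem~\ref{thm:known}(d). This is impossible, so $B=\emptyset$. A rational curve in $Y$ would have a horizontal lift of $M$-degree $0$, so there is none. Finally, (c) is vacuous because $j=0$.
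\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nef}]
Proposition~\ref{prop:structure} shows that (1) implies (2). Assume (2), so that all rational curves of $X$ lie in fibres. In type (Q), $\det T_{X/Y}\subseteq T_X^{\otimes d}$ is nef and $d$-positive. In type (P), the globally defined bundle $\pi^*\cQ^*\otimes\cO(1)$ is $1$-positive, and it is nef as a quotient of $\pi^*(\cV\otimes\cQ^*)$. The Euler sequence maps it nontrivially to $T_{X/Y}$. This proves (1).

Suppose that $\cF$ is ample and $\dim Y>0$. Take a nonconstant map $C\to Y$ from a smooth projective curve, and let $q=\dim P_C$. On $P_C$, the bundle $M$ is nef and relatively ample, and $M^q=0$ by Proposition~\ref{prop:structure}(a) and Theorem~\ref{thm:known}(d). For small $\varepsilon>0$, the class $M-\varepsilon A$ is nonnegative on all curves not contained in $B$. By Proposition~\ref{prop:structure}(b), $(M-\varepsilon A)\cdot M^{q-1}\geq0$ on $P_C$, a contradiction. So $Y$ is a point.
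\end{proof}

\section{Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:wedge}}

\subsection{Characterizing the base}

In the situation of Theorem~\ref{thm:main}, let $\cF_0$ be the image of $\varphi$, of rank $s$. Apply Proposition~\ref{prop:structure} to the associated sheaf $\cF\subseteq T_X^{\otimes ps}$. The sheaf $\cE=\bigoplus\cE_i$ is strictly nef, and $\cF$ is a quotient of $\cE^{\otimes ps}$. As in \cite{LOY20}, hyperbolicity will come from flat bundles.

\begin{lemma}\label{lem:large}
Let $Z$ be a smooth projective variety of positive dimension, with a morphism to $Y$ that is generically finite onto its image. Then $\pi_1(Z)$ has a complex linear representation whose image is not virtually solvable.
\end{lemma}

\begin{proof}
Suppose not. The same then holds for every finite \'etale cover of $Z$, as one sees by inducing representations. After such a cover, the monodromy of $P_Z\to Z$ lies in a connected solvable algebraic group. By Borel's fixed point theorem, $P_Z$ has a horizontal section. Let $\sigma:Z\to P\subseteq X$ be the induced map. The normal bundle $\nu=\sigma^*T_{P/Y}$ of the section is flat. So $c_1(\nu)\equiv0$, and $\sigma^*M\equiv0$ by Proposition~\ref{prop:structure}(a).

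Let $m$ be the order of $\cI\cO_{P_Z}$ along the section. It is finite by Proposition~\ref{prop:structure}(b). Taking leading terms gives a nonzero map
\[
\sigma^*\cE^{\otimes ps}\longrightarrow\sigma^*M\otimes\Sym^m\nu^*.
\]
The target is numerically flat. Indeed, $m=0$ except in type (P). In that type $T_{P/Y}$ is a quotient of the pullback of $\cQ\otimes\cQ^*$, so $\nu$ is nef.

The minimal slope with respect to a polarization of $Z$ is additive under tensor products modulo torsion. Hence $\sigma^*\cE$ has a nonzero torsion-free quotient of degree at most $0$. Its reflexive hull is almost nef, so it is a flat bundle by Theorem~\ref{thm:known}(a),(b). Its monodromy is virtually solvable. By the Lie--Kolchin theorem, after another \'etale cover it has a flat quotient of rank one. So $\sigma^*\cE$ maps nontrivially to a numerically trivial line bundle. Restricting to a general curve in $Z$ contradicts strict nefness.
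\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every linear representation of the fundamental group of a smooth projective variety has virtually abelian image if the variety contains a Zariski dense entire curve \cite{Yam10}, or if it is special \cite[Theorem~7.8]{Cam04}.

Apply Lemma~\ref{lem:large} to a resolution of the Zariski closure of an entire curve in $Y$. We find that all entire curves are constant, so $Y$ is hyperbolic by Brody's theorem. Next let $Z$ be a resolution of a positive-dimensional subvariety of $Y$. The core map of $Z$ has special general fibres, and is constant or of general type \cite[Theorems~3.3 and~5.8]{Cam04}. By Lemma~\ref{lem:large} its general fibres are points, so $Z$ is of general type. In particular $Y$ is of general type. As it contains no rational curve, $K_Y$ is ample. This proves (2).

If $\dim Y>0$, then $Y$ carries a K\"ahler--Einstein metric by the theorem of Aubin and Yau. So the positive tensor powers of $T_Y$ are $K_Y$-semistable of negative slope. Thus $M\subseteq T_{X/Y}^{\otimes ps}$ by Proposition~\ref{prop:structure}(c). In particular $\pi$ is not an isomorphism. Generically, $M$ is spanned by the antisymmetrization of a basis of $\cF_0$, and contracting this tensor recovers $\cF_0$. Hence $\cF_0\subseteq T_{X/Y}^{\otimes p}$, which proves (1).

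If $\dim Y>0$, then $\pi_1(X)\cong\pi_1(Y)$ contains a nonabelian free group, by Lemma~\ref{lem:large} and the Tits alternative. If some $\cE_i$ is ample, then $\cF_0$ is ample, and $Y$ is a point by Theorem~\ref{thm:nef}. This proves (3).
\end{proof}

\subsection{Characterizing $\cE$ on the fibres}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
Apply Theorem~\ref{thm:main} to the composite $\cE^{\otimes p}\to\bigwedge^p\cE\to\bigwedge^pT_X\to T_X^{\otimes p}$. On a general fibre $G$ we get a nonzero map $\bigwedge^p\cE|_G\to\bigwedge^pT_G$, of generic rank $s$. Recall that a vector bundle on $G$ that is trivial on every line is trivial. This is \cite[Proposition~1.2]{AW01} if $\rho(G)=1$, and it is elementary for $Q_2$.

Let $G\cong Q_d$ with $d\geq2$. By Lemma~\ref{lem:quadric}, $G\cap B=\emptyset$ and $M|_G\cong\cO_G(ps)$ is a subbundle of $T_G^{\otimes ps}$. So $\varphi$ has constant rank along $G$. Its image there is a $p$-positive bundle of rank $s$ with determinant $\cO_G(ps)$, hence is $\cO_G(p)^{\oplus s}$. Theorem~\ref{thm:ADK} gives $p=d$.

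Now let $\varphi$ be injective. Comparing ranks gives $p\leq r\leq d$. If $G$ is a quadric of dimension at least two, the previous paragraph shows that $\det\cE$ has degree $r$ on lines. If $G\cong\PP^d$, this degree is at most $r(d+1)/d$, by the semistability of $\bigwedge^pT_{\PP^d}$. As $\cE$ is $1$-positive, there are two possibilities.

In the first, $\cE$ has splitting type $(1,\dots,1)$ on every line of $G$, and we are in case (1). In the second, $G\cong\PP^d$, $r=d$, and the splitting type is $(2,1,\dots,1)$ on every line. A uniform bundle of rank $d$ on $\PP^d$ splits, or is a twist of $T_{\PP^d}$ or of $\Omega^1_{\PP^d}$ \cite{EHS80}. So $\cE|_G$ is $T_{\PP^d}$ or $\cO(2)\oplus\cO(1)^{\oplus(d-1)}$. In the latter case $\cO(p+1)\subseteq\bigwedge^pT_{\PP^d}$. Then $p+1\leq p(d+1)/d$, so $p=d$.
\end{proof}

\begin{remark}\label{rem:examples}
The base $Y$ need not be a point. Let $p\geq2$, let $C$ be a curve of genus at least two, and let $\cU$ be a flat bundle on $C$ with dense monodromy in $\mathrm{SU}(p)$. It is stable of degree $0$ on every finite cover, hence strictly nef; for $p=2$ this is Mumford's example. Let $G$ be $Q_p$, or $\PP^d$ with $d\geq p$. On $X=G\times C$, the bundle $\cE=\cO_G(1)\boxtimes\cU$ is strictly nef, and $\bigwedge^p\cE\cong\cO_G(p)\boxtimes\cO_C$ embeds in $\bigwedge^pT_X$.

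One also cannot replace ``$p$-positive'' by ``$(p-1)$-positive'' in Theorems~\ref{thm:rc} and~\ref{thm:nef}. Let $p\geq2$, and let $A$ be an ample line bundle on any smooth projective variety $Z$. On $X=\PP(\cO_Z^{\oplus p}\oplus A^{p-1})$, the line bundle $L=\cO(1)\otimes A$ is ample, and $L^{p-1}\subseteq\cO(p)\subseteq\bigwedge^pT_X$.
\end{remark}

\end{document}
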